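\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\id}{id}
\renewcommand{\theta}{\vartheta}

\title[Rigidity of integral coisotropic submanifolds]{A short proof of rigidity\\ for integral coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tortorella proved that the integral deformations of a compact integral coisotropic submanifold of a contact manifold are locally induced by contact isotopies.
We derive this theorem from Cartan's formula and one line of linear algebra.
The argument is global in time, makes no distinction between Legendrian and regular submanifolds, and applies to every deformation that preserves the characteristic distribution, even a singular one.
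\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In a symplectic manifold, the small deformations of a compact Lagrangian submanifold are classified up to Hamiltonian isotopy by its first de Rham cohomology~\cite{W}.
Coisotropic submanifolds are harder to deform: the problem is governed by an $L_\infty$-algebra~\cite{OP}, and obstructions do occur~\cite{Z}.
Ruan~\cite{R} recovered a theory of Lagrangian type by keeping only the \emph{integral} coisotropic submanifolds, whose characteristic foliation is a fibration.

In a contact manifold the general problem is again governed by an $L_\infty$-algebra~\cite{LOTV}.
Tortorella~\cite{T} showed that it can be obstructed, and that compact integral coisotropic submanifolds are nevertheless rigid: for small times, each smooth integral deformation comes from a contact isotopy.
His proof regards the contact structure as a symplectic form on the Atiyah algebroid of a line bundle.
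It uses contact reduction, a lift of the deformation to the line bundle and a contracting homotopy for Atiyah forms, and it quotes the Legendrian case separately.
Geudens and Tortorella~\cite{GT} later extended the theorem to regular coisotropic submanifolds deformed with a fixed, not necessarily simple, characteristic foliation.
They combine a Gray stability theorem for precontact structures with a uniqueness theorem for coisotropic embeddings.

In this note we prove rigidity without any of these tools (Theorem~\ref{thm:rigidity}).
We take any contact vector field that agrees, modulo the contact distribution, with the velocity of the deformation.
By Cartan's formula, the difference of the two is orthogonal to the characteristic distribution.
Hence it is tangent to the submanifold, and so the contact flow produces the same family of submanifolds as the deformation.
The same computation gives unobstructedness (Proposition~\ref{prop:unobstructedness}).

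The contact Hamiltonian that we use is not new.
It comes from the classical proof of the isotropic isotopy extension theorem~\cite[Theorem~2.41]{G}, and it is known that any extension of it generates a given unparametrized Legendrian isotopy (see, e.g.,~\cite{AA}).
Up to sign, it is also what the contracting homotopy produces in~\cite{T}, and it appears as a leafwise primitive of trivial first order deformations in~\cite[Section~1]{GT}.
For surfaces with fixed characteristic foliation in a contact $3$-manifold, isotopy extension is known by Moser's method (see~\cite[Section~2.5]{G} and~\cite[Theorem~3.1]{SS}).
Our contribution is to observe that the direct Legendrian argument works for every coisotropic submanifold, as soon as the characteristic distribution is preserved.

\subsection{Organization of the paper}
Section~\ref{sec:contact} recalls contact vector fields and the two standard forms of Cartan's formula that we need.
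Section~\ref{sec:coisotropic} gives the definitions concerning coisotropic submanifolds and their integral deformations.
Section~\ref{sec:rigidity} contains the proof.
No result from the papers cited above is used.

\section{Cartan's formula on a contact manifold}
\label{sec:contact}

Manifolds are smooth and without boundary.
The parameter $t$ ranges over a compact interval $I$ containing $0$, and families are jointly smooth in all variables.

Let $(M,C)$ be a contact manifold, not necessarily compact or coorientable.
Set $L:=TM/C$ and let $\theta\colon TM\to L$ be the projection.
A local frame of $L$ turns $\theta$ into a \emph{local contact form} $\alpha$, so that $\ker\alpha=C$ and $d\alpha|_C$ is non-degenerate.
For a subspace $V\subset C_p$, let $V^\perp\subset C_p$ be its $d\alpha$-orthogonal.
It does not depend on the frame, and $(V^\perp)^\perp=V$.

A vector field $X$ is \emph{contact} if $\mathcal L_X\alpha$ vanishes on $C$ for every local contact form $\alpha$.
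By Cartan's formula this means that
\begin{equation}
\label{eq:contact_field}
0=w\big(\alpha(X)\big)+d\alpha(X,w)\qquad\text{for all }w\in C.
\end{equation}
The flow $\psi_t$ of a compactly supported time-dependent contact vector field is a \emph{contact isotopy}: it is a family of diffeomorphisms of $M$ preserving $C$, with $\psi_0=\id_M$.
We include the proof of the following textbook fact.

\begin{lemma}
\label{lem:Hamiltonian}
For each $\lambda\in\Gamma(L)$ there is a unique contact vector field $X$ with $\theta(X)=\lambda$.
It vanishes outside the support of $\lambda$, and it depends smoothly on parameters if $\lambda$ does.
\end{lemma}

\begin{proof}
Locally $\lambda$ is a function $h$.
Choose a local vector field $R$ with $\alpha(R)=1$, and write $X=hR+Y$ with $Y\in\Gamma(C)$.
Then~\eqref{eq:contact_field} reads $(\iota_Yd\alpha)|_C=-(dh+h\,\iota_Rd\alpha)|_C$, which has a unique solution $Y$, linear in $(h,dh)$.
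The local solutions glue by uniqueness.
\end{proof}

Now let $\varphi_t\colon S\to M$ be a family of maps, with velocity $\dot\varphi_t\in\Gamma(\varphi_t^\ast TM)$.
For $v\in T_xS$ set $v_t:=(T\varphi_t)v$.
Whenever $\varphi_t(x)$ lies in the domain of $\alpha$, Cartan's formula takes the form
\begin{equation}
\label{eq:variation}
\frac{d}{dt}\,\alpha(v_t)=v\big(\alpha(\dot\varphi_t)\big)+d\alpha(\dot\varphi_t,v_t).
\end{equation}
Indeed, choose a curve $\gamma$ in $S$ with $\gamma'(0)=v$ and set $f(s,t):=\varphi_t(\gamma(s))$.
Then~\eqref{eq:variation} is the identity $d(f^\ast\alpha)=f^\ast d\alpha$, evaluated on $(\partial_t,\partial_s)$ at $s=0$.

\section{Coisotropic submanifolds and their integral deformations}
\label{sec:coisotropic}

For a submanifold $S\subset M$ define, point by point,
\[
K_S:=(C\cap TS)^\perp,\qquad\text{so that}\qquad K_S^{\perp}=C\cap TS .
\]
The submanifold is \emph{coisotropic} if $K_S\subset TS$, and then $K_S$ is its \emph{characteristic distribution}.
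In~\cite{T} the rank of $C\cap TS$ is also required to be constant, so that $S$ is either Legendrian or \emph{regular}, i.e.~transverse to $C$.
We will not need this requirement.

A \emph{smooth coisotropic deformation} of $S$ is a family of embeddings $\varphi_t\colon S\to M$, starting at the inclusion, whose images $S_t:=\varphi_t(S)$ are coisotropic.
We write $K_t:=K_{S_t}$.
As in~\cite{T}, deformations with the same images are identified.
Thus $\varphi_t$ is \emph{induced} by a contact isotopy $\psi_t$ if $\psi_t(S)=S_t$ for all $t$.

A coisotropic submanifold $S$ is \emph{integral} if $K_S=\ker T\pi$ for a surjective submersion $\pi\colon S\to B$ with connected fibers; then $B$ is the characteristic leaf space.
A deformation $\varphi_t$ of such an $S$ is \emph{integral} if each $S_t$ is integral, with leaf space $\pi_t\colon S_t\to B_t$, and $\varphi_t$ induces a diffeomorphism $\bar\varphi_t\colon B_0\to B_t$.
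Differentiating $\pi_t\circ\varphi_t=\bar\varphi_t\circ\pi_0$ and taking kernels, we get
\begin{equation}
\label{eq:hypothesis}
(T\varphi_t)K_0=K_t\qquad\text{for all }t\in I.
\end{equation}
This is the only consequence of integrality that we will use.

\section{Rigidity of compact coisotropic submanifolds}
\label{sec:rigidity}

Let $S$ be a compact coisotropic submanifold of $(M,C)$, and let $\varphi_t$ be a smooth coisotropic deformation satisfying~\eqref{eq:hypothesis}.
We construct a contact isotopy inducing it.

\smallskip
\emph{The contact vector field.}
The map $(x,t)\mapsto(\varphi_t(x),t)$ embeds the compact manifold $S\times I$ in $M\times I$.
So a partition of unity gives a compactly supported family $\lambda_t\in\Gamma(L)$ with $\lambda_t\circ\varphi_t=\theta(\dot\varphi_t)$.
Let $X_t$ be the contact vector field with $\theta(X_t)=\lambda_t$ (Lemma~\ref{lem:Hamiltonian}), and let $\psi_t$ be its flow.
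By construction
\[
D_t:=X_t\circ\varphi_t-\dot\varphi_t
\]
takes values in $C$.

\smallskip
\emph{The difference $D_t$ is tangent to $S_t$.}
Fix $x\in S$ and a time $t$, and choose a local contact form $\alpha$ near $\varphi_t(x)$.
Let $v\in(K_0)_x$.
By~\eqref{eq:hypothesis}, the vector $v_t$ lies in $C$ at all times, so~\eqref{eq:variation} and~\eqref{eq:contact_field} give
\begin{equation}
\label{eq:key}
\begin{aligned}
0&=v\big(\alpha(\dot\varphi_t)\big)+d\alpha(\dot\varphi_t,v_t),\\
0&=v_t\big(\alpha(X_t)\big)+d\alpha(X_t,v_t).
\end{aligned}
\end{equation}
The first terms on the right are equal, because $\alpha(X_t)\circ\varphi_t=\alpha(\dot\varphi_t)$ near $x$.
Subtracting, we find $d\alpha(D_t(x),v_t)=0$.
By~\eqref{eq:hypothesis}, every vector of $K_t$ at $\varphi_t(x)$ is of the form $v_t$.
Therefore
\begin{equation}
\label{eq:tangent}
D_t(x)\in K_t^{\perp}=C\cap TS_t .
\end{equation}

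\smallskip
\emph{The flow.}
Since $T\varphi_t$ is injective, \eqref{eq:tangent} gives $D_t=(T\varphi_t)W_t$ for a smooth family $W_t$ of vector fields on $S$.
Its flow $\rho_t$ is defined for all $t\in I$, because $S$ is compact.
By the chain rule,
\[
\frac{d}{dt}(\varphi_t\circ\rho_t)=(\dot\varphi_t+D_t)\circ\rho_t=X_t\circ(\varphi_t\circ\rho_t).
\]
Uniqueness of integral curves yields $\varphi_t\circ\rho_t=\psi_t|_S$, and hence $\psi_t(S)=S_t$.

\smallskip
Since integral deformations satisfy~\eqref{eq:hypothesis}, we have proved the following.

\begin{theorem}
\label{thm:rigidity}
Let $S$ be a compact coisotropic submanifold of a contact manifold $(M,C)$, and let $\varphi_t$, $t\in I$, be a smooth coisotropic deformation with $(T\varphi_t)K_0=K_t$ for all $t$.
Then there is a compactly supported contact isotopy $\psi_t$ of $M$ such that $\psi_t(S)=\varphi_t(S)$ for all $t\in I$.

In particular, every smooth integral coisotropic deformation of a compact integral coisotropic submanifold is induced by a contact isotopy.
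\end{theorem}

The last sentence is the rigidity theorem of~\cite{T}, with no restriction to small times.
The first part also covers the paths considered in~\cite{GT}, parametrized by a smooth family of foliated diffeomorphisms.

\begin{remark}
The restriction to $S$ of a contact isotopy satisfies~\eqref{eq:hypothesis}, because contactomorphisms preserve $C$ and $\perp$.
So a deformation of a compact coisotropic submanifold is induced by a contact isotopy if and only if it can be reparametrized, by an isotopy of $S$, so as to satisfy~\eqref{eq:hypothesis}.

Such a reparametrization exists, for instance, if there is a smooth family of submersions $p_t\colon S\to B$ with $\ker Tp_t=(T\varphi_t)^{-1}K_t$.
Following Ehresmann, lift $-\dot p_t$ through $Tp_t$ to a vector field on $S$, using a Riemannian metric.
Its flow $\sigma_t$ satisfies $p_t\circ\sigma_t=p_0$, so $\varphi_t\circ\sigma_t$ satisfies~\eqref{eq:hypothesis}.
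\end{remark}

The argument also gives the infinitesimal statement of~\cite{T}.
If a family of embeddings $\varphi_t$, starting at the inclusion of $S$, is an integral coisotropic deformation up to $\mathcal O(t^2)$, then it carries $K_S$ into $C$ up to $\mathcal O(t^2)$.
In other words,
\begin{equation}
\label{eq:first_order}
\frac{d}{dt}\Big|_{t=0}\alpha(v_t)=0\qquad\text{for all }v\in K_S.
\end{equation}

\begin{proposition}
\label{prop:unobstructedness}
Let $S$ be a compact coisotropic submanifold, and let $\varphi_t$ be a family of embeddings, starting at the inclusion, that satisfies~\eqref{eq:first_order}.
Then $\dot\varphi_0$ agrees modulo $TS$ with a compactly supported contact vector field.
In particular, every infinitesimal integral coisotropic deformation of a compact integral $S$ is trivial under contact equivalence, and is tangent to a smooth integral coisotropic deformation.
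\end{proposition}

\begin{proof}
Define $X_t$ and $D_t$ as above.
At $t=0$ the first line of~\eqref{eq:key} holds by~\eqref{eq:first_order}, and the second holds because $K_S\subset C$.
As before, $D_0=X_0|_S-\dot\varphi_0$ takes values in $K_S^\perp\subset TS$.
If $S$ is integral, the flow of $X_0$ restricts to the required integral deformation.
\end{proof}

\begin{remark}
The first line of~\eqref{eq:key} shows where the contact and symplectic cases part ways.
In a symplectic manifold $(M,\omega)$, a Hamiltonian inducing the deformation must restrict, up to sign, to a primitive of $\iota_{\dot\varphi_t}\omega$ along the characteristic leaves.
Such a primitive need not exist, and this accounts for the moduli in~\cite{R}.
In a contact manifold the primitive is supplied by the deformation itself: it is $\theta(\dot\varphi_t)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA}
S.~Allais and P.-A.~Arlove,
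\emph{Spectral selectors and contact orderability},
arXiv:2309.10578.

\bibitem{G}
H.~Geiges,
\emph{Contact geometry},
Handbook of Differential Geometry, Vol.~II, Elsevier, 2006, 315--382; arXiv:math/0307242.

\bibitem{GT}
S.~Geudens and A.~G.~Tortorella,
\emph{A rigidity result for coisotropic submanifolds in contact geometry},
arXiv:2401.06572.

\bibitem{LOTV}
H.~V.~L\^e, Y.-G.~Oh, A.~G.~Tortorella and L.~Vitagliano,
\emph{Deformations of coisotropic submanifolds in Jacobi manifolds},
J.~Symplectic Geom. \textbf{16} (2018), 1051--1116.

\bibitem{OP}
Y.-G.~Oh and J.-S.~Park,
\emph{Deformations of coisotropic submanifolds and strong homotopy Lie algebroids},
Invent. Math. \textbf{161} (2005), 287--360.

\bibitem{R}
W.-D.~Ruan,
\emph{Deformation of integral coisotropic submanifolds in symplectic manifolds},
J.~Symplectic Geom. \textbf{3} (2005), 161--169.

\bibitem{SS}
B.~Serraille and M.~Stoki\'c,
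\emph{$C^0$-contact geometry of surfaces in 3-manifolds},
arXiv:2509.02430.

\bibitem{T}
A.~G.~Tortorella,
\emph{Rigidity of integral coisotropic submanifolds of contact manifolds},
arXiv:1605.00411.

\bibitem{W}
A.~Weinstein,
\emph{Symplectic manifolds and their Lagrangian submanifolds},
Adv. Math. \textbf{6} (1971), 329--346.

\bibitem{Z}
M.~Zambon,
\emph{An example of coisotropic submanifolds $C^1$-close to a given coisotropic submanifold},
Differential Geom. Appl. \textbf{26} (2008), 635--637.

\end{thebibliography}

\end{document}
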